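\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bb}{{\mathbb B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\symdif}{\,\Delta\,}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dE}[1]{\operatorname{dist}(#1,{\mathfrak E})}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Maximizing Fourier norms of sets]
{On sets that maximize \\ norms of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

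\begin{abstract}
Short proofs are given of two theorems of Christ on maximizing the $L^q$ norm of the
Fourier transform of an indicator function. For $q$ near an even integer $m\ge4$,
ellipsoids are the only maximizers, and are quadratically stable. For every $q>2$,
maximizing sequences are precompact modulo affine maps. The two proofs are independent,
and use no inverse theorem from additive combinatorics or from rearrangement theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Write $\widehat f(\xi)=\int_{\R^d}e^{-2\pi ix\cdot\xi}f(x)\,dx$. Let $2<q<\infty$ and
$p=q/(q-1)$. By the Hausdorff-Young inequality, the ratio
\[ \Phi_q(E)=|E|^{-1/p}\norm{\widehat{\one_E}}_q \]
is at most $1$ for every set $E\subset\R^d$ of positive, finite measure. Which sets make
it largest?

When $q$ is an even integer, $\norm{\widehat{\one_E}}_q^q$ is a multiple convolution.
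Ellipsoids are then maximizers by the Riesz-Sobolev inequality, and Burchard
\cite{burchard} showed that there are no others. Christ \cite{christ} posed the question
for general $q$ and obtained two global results. Maximizing sequences are always precompact
modulo affine maps, so that maximizers exist. For $q$ close to one of $4,6,8,\dots$,
ellipsoids remain the only maximizers, with a quadratic stability estimate.
Maldague \cite{maldague1,maldague2} has studied the variant in which $\one_E$ is replaced
by a function dominated by it.

This paper reproves both of Christ's results at full strength. The further
results of \cite{christ}, such as local maximality for large $q$ and explicit constants
in the plane, are not treated.

\subsection{Exponents near even integers}
The argument in \cite{christ} has four main steps. A set near the ball is modified so as
to agree with the ball outside a thin shell. It is put in a balanced position by the implicit
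function theorem. A spectral gap is obtained indirectly, from Steiner symmetrization and an
algebraic lemma in \cite{christRS}. Finally, sets far from ellipsoids are excluded by
means of the precompactness theorem. For convolution functionals, Christ \cite{christRS}
and Christ and O'Neill \cite{CO} replaced the last step by a monotone flow.
Frank and Lieb \cite{FL} treated the spectral problem more explicitly for a related
functional without affine symmetry; see also \cite{BC}.

We keep the general plan, which goes back to Bianchi and Egnell \cite{BE}, and we borrow the
flow argument, in a form that requires only finite unions of boxes. The first three steps are
replaced. The position of the set is fixed by maximizing its Gaussian measure. One pointwise
inequality, \eqref{eq:pointwise}, takes the place of the shell construction. The spectral gap
is read off from one formula, \eqref{eq:eigen}, valid for all $d\ge2$ and all even
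exponents.

\subsection{Precompactness}
The proof in \cite{christ} follows that of the sharpened Hausdorff-Young inequality
\cite{christHY}, and imports several of its lemmas. Fre{\u\i}man's theorem places a
near-maximizer in a multiprogression, which is then lifted to $\Z^d\times\R^d$. The whole
analysis is repeated for a dual Lorentz space inequality.

Here no progressions appear. A covering argument shows that if $|E|=1$ and $E$ is a
near-maximizer, then $|\widehat{\one_E}|$ is close to $1$ on a set of substantial
measure. Each frequency in that set confines $E$ to a slab, and $d$ slabs
confine it to a parallelepiped. Oscillation at small scales is then excluded by sampling $E$
on parallel hyperplanes. The idea of exploiting the rigidity of the Hausdorff-Young inequality
on $\Z$ is taken from \cite{christHY,christ}. Other borrowed devices are credited
where they are used.

\section{Results}

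\subsection{Notation}
Sets are Lebesgue measurable, and are identified if they differ by a null set.
$\bb$ is the unit ball of $\R^d$, and $\sigma$ is surface measure on $S^{d-1}$ (counting
measure if $d=1$). Put
\[ F_E=\widehat{\one_E},\qquad \cN_q(E)=\norm{F_E}_q^q,\qquad
\bA_{q,d}=\sup_{0<|E|<\infty}\Phi_q(E), \]
and
\[ \dE{E}=|E|^{-1}\inf\big\{|E\symdif{\mathcal E}|:
{\mathcal E}\text{ an ellipsoid},\ |{\mathcal E}|=|E|\big\}\le2. \]
Both $\Phi_q(E)$ and $\dE E$ are affine invariant. Both are continuous in the metric
$|E\symdif E'|$ on sets of positive, finite measure. The letters $c,C$ denote
positive constants that may change from line to line.

\subsection{Exponents near even integers}
\begin{theorem}[Christ]\label{thm:even}
Let $d\ge1$ and $m\in\{4,6,8,\dots\}$. There are $\delta,c>0$ such that
\begin{equation}\label{eq:main}
\Phi_q(E)\le\Phi_q(\bb)-c\,\dE E^2
\end{equation}
whenever $|q-m|\le\delta$ and $0<|E|<\infty$. For these exponents
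$\bA_{q,d}=\Phi_q(\bb)$, and the maximizers are exactly the ellipsoids.
\end{theorem}

\subsection{Precompactness and existence}
\begin{theorem}[Christ]\label{thm:compact}
Let $d\ge1$ and $2<q<\infty$, and suppose that $\Phi_q(E_\nu)\to\bA_{q,d}$. After passage to
a subsequence, there are affine automorphisms $T_\nu$ of $\R^d$ and a set $E$ with
$0<|E|<\infty$ such that $|T_\nu(E_\nu)\symdif E|\to0$. In particular, the supremum
$\bA_{q,d}$ is attained.
\end{theorem}

Theorem~\ref{thm:even} is proved in \S\S\ref{sec:prelim}--\ref{sec:global}.
Theorem~\ref{thm:compact} is proved in \S\ref{sec:compact}, which can be read independently.

\subsection{Classical facts}
Besides standard real and Fourier analysis, we use the following.

{\bf (a)} Steiner symmetrization $E\mapsto E^\dagger$ preserves measure and does not increase
$|E\symdif E'|$. Finitely many such symmetrizations bring any bounded set arbitrarily close,
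in this metric, to a ball \cite[Appendix]{BLL}. By approximation, the same is true
for any set of finite measure.

{\bf (b)} Let $R_k^\alpha$ be the Jacobi polynomial $P_k^{(\alpha,\alpha)}$, normalized by
$R_k^\alpha(1)=1$. For $\alpha\ge\frac12$ and $|t|\le1$,
\begin{equation}\label{eq:jacobi}
|R_k^\alpha(t)|\le1,\qquad\text{and}\qquad |R_k^\alpha(t)|\le|t|\ \text{ if $k$ is odd.}
\end{equation}
Indeed, $R_{2j+1}^\alpha(t)$ is a multiple of $tP_j^{(\alpha,1/2)}(2t^2-1)$, and
$|P_j^{(\alpha,\beta)}|$ attains its maximum over $[-1,1]$ at $1$ when
$\alpha\ge\beta\ge-\frac12$ \cite[(4.1.5) and Theorem 7.32.1]{szego}.
Rodrigues' formula gives
\begin{equation}\label{eq:rodrigues}
\tfrac{d}{dt}\big[(1-t^2)^\alpha R^\alpha_{n-1}(t)\big]
=-2\alpha(1-t^2)^{\alpha-1}R_n^{\alpha-1}(t).
\end{equation}

{\bf (c)} Let $d\ge2$ and $\alpha=(d-1)/2$. By the Funk-Hecke formula
\cite[Theorem 1.2.9]{DX}, a continuous kernel $\ell(\theta\cdot\theta')$ on $S^{d-1}$ acts
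on spherical harmonics of degree $n$ as multiplication by
$c_d\int_{-1}^1\ell(t)R_n^{\alpha-1}(t)(1-t^2)^{\alpha-1}\,dt$, with $c_d>0$.

\section{Preliminaries}\label{sec:prelim}

The even integer $m\ge4$ is fixed until the end of \S\ref{sec:global}.
For a set with $|E|=|\bb|$ we write
\[ f=\one_E-\one_\bb,\qquad \eps=\norm f_1=|E\symdif\bb|. \]
Then $\int f=0$, and $f(x)$ is either $0$ or $\sgn(|x|-1)$.
Let $\rho(x)=\min(\big||x|-1\big|,1)$. The set $\{\rho<c\eps\}$ has measure at most $\eps/2$
if $c=c(d)$ is small. Therefore
\begin{equation}\label{eq:shell}
\int\rho|f|\ge c\eps^2.
\end{equation}

\subsection{The kernels}
Let $K$ and $L$ be the convolutions of $m-1$ and $m-2$ copies of $\one_\bb$, respectively.
Both are radial and nonincreasing. The real-valued function $b=F_\bb$ is
$O((1+|\xi|)^{-(d+1)/2})$, so for $|q-m|\le(d+1)^{-1}$,
\begin{equation}\label{eq:dominated}
|b(\xi)|^{q-2}+(1+|\xi|)|b(\xi)|^{q-1}\le C(1+|\xi|)^{-d-1/2}.
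\end{equation}
In particular $L$ is continuous and $K$ is $C^1$. Define $\gamma$ by
$\nabla K(\theta)=-\gamma\theta$ for $\theta\in S^{d-1}$.

The operator $\cT G=L*(G\sigma)|_{S^{d-1}}$ on $L^2(S^{d-1})$ is compact and commutes with
$O(d)$. It therefore acts on spherical harmonics of degree $n$ as a scalar $\lambda_n$,
and $\lambda_n\to0$. (If $d=1$, only $n=0,1$ occur.) Each $\lambda_n$ is positive, because
\begin{equation}\label{eq:Tform}
\langle\cT G,G\rangle=\int b^{m-2}|\widehat{G\sigma}|^2.
\end{equation}

\begin{lemma}\label{lem:gamma}
$\gamma=\lambda_1>0$. If $d\ge2$ then also $\gamma=(m-1)\lambda_2$.
\end{lemma}

\begin{proof}
If $Y(x)=v\cdot x$ then $v\cdot\nabla\one_\bb=-Y\sigma$, so $v\cdot\nabla K=-L*(Y\sigma)$.
On the sphere this reads $\gamma Y=\lambda_1Y$.

Next let $Y(x)=x\cdot Ax$, with $A$ symmetric and of trace zero, and let $D=Ax\cdot\nabla$.
Integration by parts shows that $D(u*w)=Du*w+u*Dw$ for compactly supported distributions.
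Since $D\one_\bb=-Y\sigma$, we get $DK=-(m-1)L*(Y\sigma)$. On the sphere this reads
$\gamma Y=(m-1)\lambda_2Y$.
\end{proof}

Let $V=K(e_1)-K$. Since $K$ is nonincreasing and $\gamma>0$, we have
$V(x)\sgn(|x|-1)\ge c\rho(x)$. Hence
\begin{equation}\label{eq:I}
I(f):=\int Vf=\int|V||f|\ge c\int\rho|f|\ge c\eps^2.
\end{equation}

\subsection{Expansion about the ball}
For a real integrable function or finite measure $\mu$, put
\[ \cQ(\mu)=\int b^{m-2}\big((m-1)(\Re\widehat\mu)^2+(\Im\widehat\mu)^2\big)\,d\xi. \]
The next lemma is the expansion of \cite{christ}, with all dependence on $q$
absorbed into the error.

\begin{lemma}\label{lem:expand}
Let $\eta>0$. If $|E|=|\bb|$, and if $\eps$ and $|q-m|$ are sufficiently small, then
\[ \cN_q(\bb)-\cN_q(E)\ge q\big((1-\eta)I(f)-\tfrac12\cQ(f)\big). \]
\end{lemma}

\begin{proof}
Let $|q-m|\le(d+1)^{-1}$, so that $q\ge\frac72$. For real $y$ and complex $z$,
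\begin{multline*}
|y+z|^q=|y|^q+qy|y|^{q-2}\Re z+\tfrac q2|y|^{q-2}\big((q-1)(\Re z)^2+(\Im z)^2\big)\\
+O(|y|^{q-3}|z|^3+|z|^q).
\end{multline*}
Take $y=b$ and $z=\widehat f$, and integrate. By the H\"older and Hausdorff-Young
inequalities, the remainder contributes $O(\eps^{3/p})=O(\eps^{15/7})$.
Since $|\widehat f|\le\eps$, \eqref{eq:dominated} and dominated convergence show that the
quadratic term contributes $\frac q2\cQ(f)+o(1)\eps^2$ as $q\to m$.

The linear term contributes $-q\int V_qf$, where $V_q=K_q(e_1)-K_q$ and
$\widehat{K_q}=b|b|^{q-2}$. By \eqref{eq:dominated}, $K_q\to K$ and $\nabla K_q\to\nabla K$
uniformly as $q\to m$. As $V_q-V$ vanishes on the sphere, $|V_q-V|\le o(1)\rho$.
By \eqref{eq:I}, all three errors are small multiples of $I(f)$.
\end{proof}

\subsection{Centering}
Let $\Gamma(x)=e^{-|x|^2}$. Call $E$ \emph{centered} if $|E|=|\bb|$ and
$\int_{T(E)}\Gamma\le\int_E\Gamma$ for every measure-preserving affine map $T$.

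\begin{lemma}\label{lem:center}
Every set of positive, finite measure has a centered affine image. If $E$ is centered, then
\begin{equation}\label{eq:epsdist}
c\eps^2\le\dE E\le\eps/|\bb|,
\end{equation}
and $\int f\,\Gamma Y=0$ for every homogeneous harmonic polynomial $Y$ of degree $1$ or $2$.
\end{lemma}

\begin{proof}
Dilate so that $|E|=|\bb|$. The continuous positive function $T\mapsto\int_{T(E)}\Gamma$
tends to $0$ at infinity in the group of measure-preserving affine maps. Indeed, after
discarding a set of small measure we may suppose $E$ bounded. If the linear part of $T$
tends to infinity, then $T(E)$ lies in a slab whose width tends to $0$. If the linear part
stays bounded, then $T(E)$ recedes to infinity. So the maximum is attained.

Let $E$ be centered, and let $U=e^{-1}-\Gamma$. Then $|U|\le1$ and
$U(x)\sgn(|x|-1)\ge c\rho(x)$. For every measure-preserving $T$, \eqref{eq:shell} gives
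\[ c\eps^2\le\int Uf\le\int U(\one_{T(E)}-\one_\bb)\le|T(E)\symdif\bb|. \]
This is the first inequality in \eqref{eq:epsdist}; the second is trivial.
Differentiating $\int_{T(E)}\Gamma$ at $s=0$ along $Tx=x+sv$, and along $Tx=e^{sA}x$ with $A$
of trace zero, gives $\int_E\Gamma Y=0$. Finally, $\int_\bb\Gamma Y=0$ by the mean value
property.
\end{proof}

In particular, $\dE E=0$ only for ellipsoids. So the last sentence of
Theorem~\ref{thm:even} follows from \eqref{eq:main}.

\section{The spectral gap}

\begin{lemma}\label{lem:gap}
There is $\beta<1$ such that $\cQ(G\sigma)\le\beta\gamma\norm G_2^2$ for every real
$G\in L^2(S^{d-1})$ that is orthogonal to the spherical harmonics of degrees $0,1,2$.
\end{lemma}

\begin{proof}
If $d=1$ then $G=0$, so let $d\ge2$. Let $G_n$ be the component of $G$ of degree $n$.
The real and imaginary parts of $\widehat{G\sigma}$ come from the even and odd parts of $G$.
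By \eqref{eq:Tform},
\[ \cQ(G\sigma)=\sum_{n\text{ even}}(m-1)\lambda_n\norm{G_n}_2^2
+\sum_{n\text{ odd}}\lambda_n\norm{G_n}_2^2. \]
In view of Lemma~\ref{lem:gamma} and the fact that $\lambda_n\to0$, it suffices to show that
$\lambda_n<\lambda_1$ for odd $n\ge3$, and $\lambda_n<\lambda_2$ for even $n\ge4$.

Put $\alpha=(d-1)/2$. We claim that there is a nonincreasing function $h\ge0$ with
\begin{equation}\label{eq:marginal}
L(x)=\pi\int_{|x|^2}^\infty h(s)\,ds=\int_{\R^2}h(|x|^2+|y|^2)\,dy.
\end{equation}
For $m=4$ we have $L(x)=c\int_{|x|/2}^\infty(1-u^2)_+^\alpha\,du$, so a multiple of
$s^{-1/2}(1-s/4)_+^\alpha$ will do. Now \eqref{eq:marginal} says that $L$ is a marginal of a
nonnegative, integrable, radially nonincreasing function on $\R^{d+2}$. Such functions are
closed under convolution, and taking marginals commutes with convolution. This proves the
claim for every even $m$.

The kernel of $\cT$ is thus $\ell(\theta\cdot\theta')$, where $\ell'(t)=2\pi h(2-2t)$.
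Integrate by parts in the Funk-Hecke formula, using \eqref{eq:rodrigues}. For $n\ge1$ the
result is
\begin{equation}\label{eq:eigen}
\lambda_n=C_d\int_{-1}^1h(2-2t)\,R^\alpha_{n-1}(t)\,(1-t^2)^\alpha\,dt .
\end{equation}
We have $R_0^\alpha=1$. For $n\ge2$, \eqref{eq:jacobi} gives $R^\alpha_{n-1}<1$ at all but
finitely many points of $[-1,1]$, so $\lambda_n<\lambda_1$. For even $n$ the polynomial is
odd, and therefore
\[ \lambda_n=C_d\int_0^1\big[h(2-2t)-h(2+2t)\big]R^\alpha_{n-1}(t)\,(1-t^2)^\alpha\,dt. \]
The bracket is nonnegative, and it does not vanish almost everywhere since $\lambda_2>0$.
We have $R_1^\alpha(t)=t$. For even $n\ge4$, \eqref{eq:jacobi} gives $R^\alpha_{n-1}(t)<t$ at
all but finitely many points of $[0,1]$. So $\lambda_n<\lambda_2$.
\end{proof}

\section{Stability near the ball}

\begin{proposition}\label{prop:local}
There are $\delta,c>0$ such that \eqref{eq:main} holds whenever $|q-m|\le\delta$ and
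$\dE E\le\delta$.
\end{proposition}

\begin{proof}
We may assume that $E$ is centered. Then $\eps$ is small by \eqref{eq:epsdist}.
Fix $\beta'\in(\beta,1)$. It suffices to prove that
\begin{equation}\label{eq:QI}
\cQ(f)\le2\beta'I(f)\quad\text{for centered sets with $\eps$ small.}
\end{equation}
For then Lemma~\ref{lem:expand} and \eqref{eq:I} give
$\cN_q(\bb)-\cN_q(E)\ge c\eps^2\ge c\,\dE E^2$, and \eqref{eq:main} follows on taking
$q$-th roots.

Suppose that \eqref{eq:QI} fails along a sequence $f_j$ with $\eps_j\to0$.
Since $\cQ(f_j)\le C\eps_j^2$, we have $c\eps_j^2\le I(f_j)\le C\eps_j^2$.
By \eqref{eq:I}, the probability densities $|f_j|/\eps_j$ satisfy
$\int\rho|f_j|/\eps_j\to0$, so they concentrate on the sphere. Pass to a subsequence along
which $I(f_j)/\eps_j^2\to\iota\in(0,\infty)$, and along which $f_j/\eps_j$ converges, against
bounded continuous functions, to a real measure $\mu$ on $S^{d-1}$. By dominated convergence,
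\begin{equation}\label{eq:contra}
\cQ(\mu)=\lim\cQ(f_j)/\eps_j^2\ge2\beta'\iota.
\end{equation}
By Lemma~\ref{lem:center} and $\int f_j=0$, the measure $\mu$ annihilates the spherical
harmonics of degrees $0,1,2$.

Let $\varphi$ be a bounded continuous real function on $\R^d$. Since $f_j(x)$ is $0$ or
$\sgn(|x|-1)$,
\begin{equation}\label{eq:pointwise}
(\eps_j\varphi-V)f_j\le\big(\eps_j\varphi\,\sgn(|x|-1)-|V|\big)_+ .
\end{equation}
The right side vanishes unless $\big||x|-1\big|\le C_\varphi\eps_j$. Substitute
$x=(1+\eps_js)\theta$, so that $V(x)=\gamma\eps_js+o(\eps_j)$ uniformly for bounded $s$.
Integrating \eqref{eq:pointwise}, dividing by $\eps_j^2$ and passing to the limit, we obtain
\[ \int\varphi\,d\mu-\iota
\le\int_{S^{d-1}}\int_\R\big(\varphi(\theta)\sgn s-\gamma|s|\big)_+\,ds\,d\sigma(\theta)
=\frac1{2\gamma}\int\varphi^2\,d\sigma. \]
Replace $\varphi$ by its multiples and optimize. This gives
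$|\int\varphi\,d\mu|^2\le2\iota\gamma^{-1}\int\varphi^2\,d\sigma$. Hence $\mu=G\sigma$ with
$\gamma\norm G_2^2\le2\iota$. By Lemma~\ref{lem:gap}, $\cQ(\mu)\le2\beta\iota$, which
contradicts \eqref{eq:contra}.
\end{proof}

\section{Sets far from the ball}\label{sec:global}

The following construction is from \cite{BLL}. Its use in passing from local to global
stability is from \cite{christRS,CO}.

\begin{lemma}\label{lem:slide}
Let $E$ be a finite union of cubes of a grid, and let $E^\dagger$ be its Steiner symmetral
in the direction of the last axis. Then $E$ is joined to $E^\dagger$ by a continuous path of
sets of measure $|E|$ along which $\Phi_m$ is nondecreasing.
\end{lemma}

\begin{proof}
Write $E$ as a union of boxes $D_i\times(a_i+J_i)$, where the $D_i$ are grid cubes in
$\R^{d-1}$, the $J_i$ are intervals centered at $0$, and boxes over the same cube do not
touch. Replace every $a_i$ by $\tau a_i$, and let $\tau$ decrease from $1$.
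While the boxes remain disjoint, expanding $\int F_E^{m/2}\,\overline{F_E}{}^{m/2}$ shows that
$\cN_m$ is a sum, with fixed nonnegative coefficients, of terms
\[ (\one_{J_{i_1}}*\dots*\one_{J_{i_m}})
\big(\tau(a_{i_1}+\dots+a_{i_{m/2}}-a_{i_{m/2+1}}-\dots-a_{i_m})\big). \]
These convolutions are even and nonincreasing on $[0,\infty)$, so $\cN_m$ does not decrease.
When two boxes over the same cube touch, merge them and start again. After finitely many
mergers there is one box over each occupied cube, and $\tau=0$ yields $E^\dagger$.
\end{proof}

\begin{proposition}\label{prop:global}
If $\liminf\Phi_m(E_j)\ge\Phi_m(\bb)$, then $\dE{E_j}\to0$.
\end{proposition}

\begin{proof}
Let $\delta,c$ be as in Proposition~\ref{prop:local}, and let $0<r\le\delta$. Call $E$
\emph{good} if $\Phi_m(E)>\Phi_m(\bb)-cr^2$. No good set has $\dE E=r$. We must show that
every good set has $\dE E<r$.

Let $E$ be good, and let $E^\dagger$ be any Steiner symmetral of $E$. Approximate $E$ by sets
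$E_k$ as in Lemma~\ref{lem:slide}. Then $E_k^\dagger\to E^\dagger$, so
$\Phi_m(E^\dagger)\ge\Phi_m(E)$ and $E^\dagger$ is good. Suppose that $\dE{E^\dagger}<r$.
For large $k$ we have $\dE{E_k^\dagger}<r$, and the path from $E_k$ to $E_k^\dagger$ consists
of good sets. The intermediate value theorem gives $\dE{E_k}<r$. Hence $\dE E\le r$, and
equality is excluded.

By fact (a), finitely many symmetrizations take $E$ to a set whose distance from the
ellipsoids is less than $r$. Applying the preceding paragraph to each of them, in reverse
order, gives $\dE E<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $|E|=1$ then $|F_E|\le1$ and $\norm{F_E}_2=1$. Also $|y^q-y^m|\le|q-m|y^2$ for $0\le y\le1$
and $q\ge3$. So $|\cN_q(E)-\cN_m(E)|\le|q-m|$, and therefore $\Phi_q(E)\to\Phi_m(E)$ as
$q\to m$, uniformly in $E$.

If the theorem were false, there would be $q_j\to m$ and $E_j$ with
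\[ \Phi_{q_j}(E_j)>\Phi_{q_j}(\bb)-j^{-1}\dE{E_j}^2. \]
Then $\liminf\Phi_m(E_j)\ge\Phi_m(\bb)$, so $\dE{E_j}\to0$ by Proposition~\ref{prop:global}.
This contradicts Proposition~\ref{prop:local}.
\end{proof}

\section{Precompactness of maximizing sequences}\label{sec:compact}

Fix $d\ge1$ and $q\in(2,\infty)$, and write $\bA=\bA_{q,d}$. Constants may depend on $d$ and
$q$. From now on $\eps$ is a free small parameter. For $\delta\le\frac12$, call $E$ a
\emph{$\delta$-maximizer} if $|E|=1$ and $\norm{F_E}_q\ge(1-\delta)\bA$. For such a set,
$|F_E|\le1$ and $\norm{F_E}_2=1$.

\subsection{The Hausdorff-Young inequality on $\Z$}
Charalambides and Christ \cite{CC} proved that near-maximizers on $\Z$ are close to point
masses. We need this with a linear gain. The interpolation step below is theirs.

\begin{lemma}\label{lem:Z}
There is $c_0=c_0(q)\in(0,1)$ such that for $a\in\ell^p(\Z)$ and
$\widehat a(s)=\sum_na_ne^{-2\pi ins}$,
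\[ \norm{\widehat a}_{L^q[0,1]}^p\le(1-c_0)\norm a_p^p+c_0\norm a_\infty^p. \]
\end{lemma}

\begin{proof}
We may assume that $a$ is finitely supported and that $w=|a|^p$ has sum $1$. Let $M=\max w$.
We first show that
\begin{equation}\label{eq:energy}
\sum_{i+j=k+l}(w_iw_jw_kw_l)^{3/4}\le1-\tfrac1{36}(1-M).
\end{equation}
Take three independent integers with law $w$. Let $x$ be the probability that the third lies
strictly between the first two, and $y$ the probability that it lies outside the closed
interval they span. By symmetry, $y\ge2x$ and $3y\ge1-\sum w_n^3\ge1-M$.

Divide the solutions of $i+j=k+l$ into three classes, according as $|i-j|$ is greater than,
less than, or equal to $|k-l|$. The summand in \eqref{eq:energy} is the geometric mean of the
four products $w_iw_jw_k,\dots,w_jw_kw_l$, and any three indices determine the fourth.
The sums of these four products are $x,x,y,y$ over the first class, and $y,y,x,x$ over the
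second. Over the third class they all equal $1-x-y$. By H\"older's inequality, the left side
of \eqref{eq:energy} is at most
\[ 2\sqrt{xy}+1-x-y=1-(\sqrt y-\sqrt x)^2\le1-(1-2^{-1/2})^2y. \]
This proves \eqref{eq:energy}.

Put $a^{(z)}=w^za/|a|$ on the support of $a$, so that $a=a^{(1/p)}$. The transform of
$a^{(z)}$ has $L^2$ norm $1$ if $\Re z=\frac12$, and $L^\infty$ norm at most $1$ if $\Re z=1$.
If $\Re z=\frac34$, the fourth power of its $L^4$ norm is bounded by \eqref{eq:energy}.
The three lines argument from the Riesz-Thorin theorem now gives
$\norm{\widehat a}_q\le(1-\frac1{36}(1-M))^{\vartheta/4}$ for some $\vartheta=\vartheta(q)\in(0,1]$.
The lemma follows, with $c_0=\vartheta p/144$.
\end{proof}

\subsection{Many large Fourier coefficients}
The first lemma says that a set which captures a small part of a translate of $E$ can be
enlarged to capture almost all of it.

\begin{lemma}\label{lem:absorb}
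For each $\eps\in(0,\frac12)$ there are $\delta>0$ and $C_\eps$ with the following property.
If $E$ is a $\delta$-maximizer and $|W|<\infty$, then there is a set $W^+\supset W$ with
$|W^+|\le C_\eps|W|$ such that for every $t\in\R^d$,
\[ |(E+t)\cap W|\ge\eps\quad\Longrightarrow\quad|(E+t)\setminus W^+|\le\eps. \]
\end{lemma}

\begin{proof}
Let $\phi(t)=|E\cap(E+t)|$, so that $0\le\phi\le1$ and $\int\phi=1$. Partition a translate of
$E$ into sets $E',E''$, each of measure at least $\eps$. As in \cite{christ},
\begin{align*}
(1-\delta)^2\bA^2&\le\norm{F_{E'}}_q^2+\norm{F_{E''}}_q^2+2\norm{F_{E'}F_{E''}}_{q/2}\\
&\le\bA^2(1-\eps)^{2/p-1}+2\norm{F_{E'}F_{E''}}_{q/2}.
\end{align*}
For small $\delta$ this bounds the last norm from below. The $L^1$ and $L^\infty$ norms of
$F_{E'}F_{E''}$ are at most $1$, so by H\"older's inequality its $L^2$ norm is bounded below
as well. Since $\one_{E''}*\one_{-E'}\le\phi$, there is $\kappa=\kappa(\eps)>0$ with
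\begin{equation}\label{eq:connected}
\kappa\le\norm{F_{E'}F_{E''}}_2^2=\norm{\one_{E''}*\one_{-E'}}_2^2
\le\int_{E''}\one_{E'}*\phi.
\end{equation}

Consider the operation $W\mapsto W\cup\{\one_W*\phi>\kappa/2\}$. It multiplies measure by at
most $1+2/\kappa$. Suppose that $E+t$ has measure at least $\eps$ both inside and outside $W$.
By \eqref{eq:connected} and the bound $\one_W*\phi\le1$, the operation increases
$|(E+t)\cap W|$ by at least $\kappa/2$. For a given $t$, this can happen at most $2/\kappa$
times. So we may take $W^+$ to be the result of $\lceil2/\kappa\rceil+1$ iterations.
\end{proof}

In the next proof, $kS$ denotes the $k$-fold sumset $S+\dots+S$. The covering argument is
Ruzsa's \cite{ruzsa}. The deduction of large Fourier coefficients from polynomial growth is
due to Schoen \cite{schoen}; see also \cite{GR,sanders}.

\begin{proposition}\label{prop:spectrum}
For each $\eta\in(0,1)$ there are $\delta,c_\eta>0$ such that every $\delta$-maximizer
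satisfies $|\{\xi:|F_E(\xi)|\ge1-\eta\}|\ge c_\eta$.
\end{proposition}

\begin{proof}
With $\phi$ as above, H\"older's inequality gives $\int\phi^2=\norm{F_E}_4^4\ge c_1$ for some
$c_1=c_1(q,d)>0$. Let $\eps=\min(\eta/5,c_1/4)$, and take $\delta$ from
Lemma~\ref{lem:absorb}. The set $S=\{\phi>2\eps\}$ is open and symmetric, contains $0$, and
has finite measure. Since $\int\phi^2\le2\eps+|S|$, we have $|S|\ge c_1/2$.

Let $W_0=E$ and $W_{k+1}=W_k^+$. Then
\begin{equation}\label{eq:Wk}
|(E+t)\setminus W_k|\le\eps\quad\text{for all }t\in kS.
\end{equation}
Indeed, if this holds for $t$ and $k$, and $s\in S$, then
$|(E+t+s)\cap W_k|\ge\phi(s)-\eps>\eps$, and Lemma~\ref{lem:absorb} applies.
Integrating $|(E+t)\cap W_4|$ over $t\in4S$ gives $|4S|\le2|W_4|$. So $W=W_1\cup4S$ has
measure at most $C_\eps$.

Let $Y=\{x:|(x+S)\cap W|\ge\frac12|S|\}$. Clearly $3S\subset Y$. By \eqref{eq:Wk},
\[ \int_E|(x+S)\setminus W|\,dx=\int_S|(E+t)\setminus W|\,dt\le\eps|S|, \]
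so $E'=E\cap Y$ has measure at least $1-2\eps$. Choose a maximal set $X\subset Y$ for which
the translates $x+S$, $x\in X$, are pairwise disjoint. It has at most $2|W|/|S|\le N$
elements, where $N=N(\eps)$, and $Y\subset X+2S$ by maximality. From $3S\subset X+2S$ we get
$kS\subset(k-2)X+2S$ for all $k\ge2$. Hence
\[ nE'\subset nX+2nS\subset(3n-2)X+2S, \]
and the last set has measure at most $(3n)^N|W|$.

The $n$-fold convolution of $\one_{E'}$ vanishes outside that set, and has integral $|E'|^n$.
By Cauchy-Schwarz and Plancherel,
\[ \frac{(1-2\eps)^{2n}}{C_\eps(3n)^N}\le\int|F_{E'}|^{2n}
\le\big|\{|F_{E'}|>1-3\eps\}\big|+(1-3\eps)^{2n-2}. \]
Choose $n=n(\eps)$ so large that the left side is at least twice the last term. Since
$|F_E-F_{E'}|\le2\eps$, the proposition follows.
\end{proof}

\subsection{Localization in space}

\begin{lemma}\label{lem:slab}
For each $\eps>0$ there is $\eta>0$ with the following property. If $E$ is an
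$\eta$-maximizer, $\xi\ne0$, and $|F_E(\xi)|\ge1-\eta$, then $E$ lies in a slab
$\{x:|x\cdot\xi-y|\le\frac12\}$, apart from a set of measure at most $\eps$.
\end{lemma}

\begin{proof}
Translate $E$ so that $F_E(\xi)>0$. Write $x\cdot\xi=n(x)+r(x)$ with $n(x)\in\Z$ and
$|r(x)|\le\frac12$. Since $1-\cos2\pi r\ge8r^2$, we have
$\norm r_{L^p(E)}\le\norm r_{L^2(E)}\le(\eta/8)^{1/2}$.

Let $E_n=\{x\in E:n(x)=n\}$. For $s\in[0,1]$, the function $G_s=\sum_ne^{-2\pi ins}F_{E_n}$ is
the Fourier transform of $e^{-2\pi isn(x)}\one_E(x)$. Comparing this with
$e^{-2\pi isx\cdot\xi}\one_E(x)$ and using the Hausdorff-Young inequality, we find that
\[ \norm{G_s}_q\ge\norm{F_E}_q-2\pi\norm r_{L^p(E)}\ge(1-\eta)\bA-3\eta^{1/2}. \]
On the other hand, apply Lemma~\ref{lem:Z} to the sequence $(F_{E_n}(\zeta))_n$ for each
$\zeta$, bound its $\ell^\infty$ norm by its $\ell^q$ norm, and take $L^{q/p}$ norms in
$\zeta$. With $M=\max_n|E_n|$, the triangle inequality gives
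\begin{align*}
\Big(\int_0^1\norm{G_s}_q^q\,ds\Big)^{p/q}
&\le(1-c_0)\sum_n\norm{F_{E_n}}_q^p+c_0\Big(\sum_n\norm{F_{E_n}}_q^q\Big)^{p/q}\\
&\le\bA^p\big(1-c_0+c_0M^{(q-2)p/q}\big).
\end{align*}
The two bounds force $M\ge1-\eps$ when $\eta$ is small.
\end{proof}

\begin{proposition}\label{prop:tight}
Let $|E_\nu|=1$ and $\norm{F_{E_\nu}}_q\to\bA$. After each $E_\nu$ is replaced by its image
under a suitable measure-preserving affine map,
$\sup_\nu|E_\nu\setminus R\bb|\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Given $\eps\le\frac14$, take $\eta$ from Lemma~\ref{lem:slab} for the parameter $\eps/d$.
For large $\nu$, Proposition~\ref{prop:spectrum} shows that the compact set
$\Lambda=\{|F_{E_\nu}|\ge1-\eta\}$ has measure at least $c_\eta$. Choose
$\xi_1,\dots,\xi_d\in\Lambda$ to maximize $D=|\det(\xi_1,\dots,\xi_d)|$. By Cramer's rule,
$\Lambda\subset\{\sum s_i\xi_i:|s_i|\le1\}$, so $D\ge2^{-d}c_\eta$. The $d$ slabs provided by
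Lemma~\ref{lem:slab} intersect in a parallelepiped $P$ with
\[ |P|=1/D\le C_\eps,\qquad|E_\nu\setminus P|\le\eps. \]

Do this first with $\eps=\frac14$, and choose the affine maps so as to turn $P$ into a cube
centered at $0$. The new sets satisfy $|E_\nu\setminus R_0\bb|\le\frac14$ for large $\nu$,
with $R_0$ fixed. Now repeat the construction for the new sets, with any $\eps\le\frac14$.
Each slab has width $1/|\xi_i|$ and meets $R_0\bb$ in measure at least $\frac12$, so
$|\xi_i|\le C$. Together with the lower bound for $D$, this bounds the diameter of $P$ in
terms of $\eps$. As $P$ meets $R_0\bb$, it lies in a ball $R\bb$ with $R$ independent of
$\nu$. The finitely many remaining $\nu$ are handled by enlarging $R$.
\end{proof}

\subsection{Localization in frequency}
Let $\psi$ be the $1$-periodic function equal to $\sin(\pi y)/(\pi y)$ for $|y|\le\frac12$.

\begin{lemma}\label{lem:sample}
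Let $0\ne\omega\in\R^d$, let $N\ge1$ be an integer, and put $t=N\omega/|\omega|^2$ and
$\Pi=\{\zeta:|t\cdot\zeta|<\frac12\}$. If $|E|<\infty$ and $F=F_E$, then
\[ \int\psi(t\cdot\zeta)|F(\zeta)|^q\,d\zeta\le\bA|E|^{1/p}
\Big(\norm F_q^q-c_0\int_\Pi\min\big(|F(\zeta)|,|F(\zeta+\omega)|\big)^q\,d\zeta\Big)^{1/p}. \]
\end{lemma}

\begin{proof}
Both sides transform in the same way under rotations and dilations, so we may take $t=e_1$ and
$\omega=Ne_1$. We may also take $E$ to be a Borel set. For $s\in[0,1]$, let $E^s$ be the set
of all $(x_1,x')$ such that $(y,x')\in E$, where $y$ is the point of $s+\Z$ nearest to $x_1$.
Then $\int_0^1|E^s|\,ds=|E|$. For $\zeta\in\Pi$ and almost every $s$,
\[ F_{E^s}(\zeta)=\psi(\zeta_1)\sum_{y\in s+\Z}
\int\one_E(y,x')e^{-2\pi i(y\zeta_1+x'\cdot\zeta')}\,dx'. \]
Hence $\int_0^1F_{E^s}(\zeta)e^{-2\pi ins}\,ds=\psi(\zeta_1)F(\zeta+ne_1)$ for all $n\in\Z$.

Let $g$ be bounded and compactly supported, and put
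$g_s(\zeta)=\sum_ng(\zeta+ne_1)e^{2\pi ins}$. The last identity, H\"older's inequality and
Minkowski's integral inequality give
\begin{align*}
\Big|\int\psi(\zeta_1)F\,\overline g\,d\zeta\Big|
&=\Big|\int_0^1\!\int_\Pi F_{E^s}\,\overline{g_s}\,d\zeta\,ds\Big|
\le\int_0^1\bA|E^s|^{1/p}\norm{g_s}_{L^p(\Pi)}\,ds\\
&\le\bA|E|^{1/p}\Big(\int_\Pi\norm{g_s(\zeta)}_{L^q(ds)}^p\,d\zeta\Big)^{1/p}.
\end{align*}
For any sequence, $\norm a_p^p-\norm a_\infty^p\ge\min(|a_0|,|a_N|)^p$. So by
Lemma~\ref{lem:Z}, the last integral is at most
\[ \norm g_p^p-c_0\int_\Pi\min\big(|g(\zeta)|,|g(\zeta+\omega)|\big)^p\,d\zeta. \]
The resulting inequality extends by density to all $g\in L^p$. Take $g=F|F|^{q-2}$.
\end{proof}

\begin{proposition}\label{prop:freq}
Let $(E_\nu)$ satisfy the hypotheses and the conclusion of Proposition~\ref{prop:tight},
and write $F_\nu=F_{E_\nu}$. Then
$\limsup_{\nu}\sup_{|\zeta|>R}|F_\nu(\zeta)|\to0$ as $R\to\infty$.
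\end{proposition}

\begin{proof}
Otherwise, along a subsequence, $|F_\nu(\omega_\nu)|\ge2\eta>0$ with
$|\omega_\nu|\to\infty$. By Proposition~\ref{prop:tight}, the functions $F_\nu$ are uniformly
equicontinuous. Since $F_\nu(0)=1$, there is a fixed ball $B$ centered at $0$ such that
$|F_\nu|\ge\eta$ on both $B$ and $B+\omega_\nu$.

Let $0<\eps<\frac14$ and $\Sigma_\nu=\{|F_\nu|>\eps\}$. Outside $\Sigma_\nu$, the integral of
$|F_\nu|^q$ is at most $\eps^{q-2}$. By equicontinuity and $\norm{F_\nu}_2=1$, a $1$-separated
subset of $\Sigma_\nu$ has at most $J=J(\eps)$ points. So $\Sigma_\nu$ is covered by $J$ unit
balls, with centers $\zeta_1,\dots,\zeta_J$ depending on $\nu$. By Dirichlet's approximation
theorem there is a positive integer $N\le\lceil1/\eps\rceil^J$ such that, with
$t=N\omega_\nu/|\omega_\nu|^2$, each $t\cdot\zeta_j$ is within $\eps$ of an integer.

As $\nu\to\infty$ we have $t\to0$. Thus for large $\nu$ we have
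$\psi(t\cdot\zeta)\ge\psi(2\eps)$ on $\Sigma_\nu$, and $B\subset\Pi$.
Apply Lemma~\ref{lem:sample} and let $\nu\to\infty$ to get
\[ \psi(2\eps)\big(\bA^q-\eps^{q-2}\big)\le\bA\big(\bA^q-c_0\eta^q|B|\big)^{1/p}. \]
Letting $\eps\to0$ gives $\bA^q<\bA^{1+q/p}=\bA^q$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Dilate so that $|E_\nu|=1$, and apply the affine maps of Proposition~\ref{prop:tight}.
Along a subsequence, $\one_{E_\nu}$ converges weakly in $L^2$ to a function $u$ with
$0\le u\le1$. By Proposition~\ref{prop:tight}, $\int u=1$ and $F_\nu\to\widehat u$ locally
uniformly. Since
\[ \int_{|\zeta|>R}|F_\nu|^q\le\sup_{|\zeta|>R}|F_\nu(\zeta)|^{q-2}, \]
Proposition~\ref{prop:freq} gives $\norm{\widehat u}_q=\bA$. Writing
$u=\int_0^1\one_{\{u>s\}}\,ds$, we obtain
\[ \bA=\norm{\widehat u}_q\le\bA\int_0^1|\{u>s\}|^{1/p}\,ds
\le\bA\Big(\int u\Big)^{1/p}=\bA. \]
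Equality in the last inequality forces $|\{u>s\}|=1$ for almost every $s\in(0,1)$. So
$u=\one_E$ for a set $E$ with $|E|=1$, and $\Phi_q(E)=\bA$. Finally, weak convergence gives
$|E_\nu\symdif E|=2-2|E_\nu\cap E|\to0$.
\end{proof}

\end{document}
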